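# Lattices of torsion classes are profinite, and their sublattices are the residually congruence uniform lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demonet, Iyama, Reading, Reiten and Thomas proved that the lattice $\operatorname{tors}A$ of torsion classes of a finite-dimensional algebra is completely congruence uniform. We prove a strictly stronger statement: $\operatorname{tors}A$ is an inverse limit of finite congruence uniform lattices. We also prove a converse, which shows that a lattice embeds in some $\operatorname{tors}A$ if and only if it embeds in a product of finite congruence uniform lattices. Finally, we extend their description of the forcing order from $\tau$-tilting finite algebras to all finite-dimensional algebras.

## 1. Introduction

Algebras and modules are finite-dimensional over a field $k$ unless stated otherwise. A lattice embedding is an injective map preserving binary meets and joins.

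### Previous results

The main theorems of [DIRRT] (Theorems 3.1 and 3.11) say that $\operatorname{tors}A$ is bialgebraic, completely semidistributive and completely congruence uniform. When $A$ is $\tau$-tilting finite, that is, when $\operatorname{tors}A$ is finite, [DIRRT, Theorem 4.23] describes the forcing order on bricks by semibricks with two elements. The closest other results are the following.

* Asai and Pfeifer [AP] described the intervals of $\operatorname{tors}A$ that come from wide subcategories. Reading, Speyer and Thomas [RST] described quotients of semidistributive lattices, including certain infinite ones, by factorization systems.
* Treffinger [Tr] wrote $\operatorname{tors}A$ as the inverse limit of its restrictions to modules of length at most $\ell$. These quotients are infinite in general, already for $\ell=2$ and the Kronecker algebra over an infinite field.
* Enomoto [En, Theorem 2.5], answering a question of Ringel, proved that a fixed module has only finitely many torsion submodules.
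* Barkley [Ba] proved profiniteness for certain extended weak orders.
* Geyer conjectured that every finite congruence uniform lattice embeds in a Tamari lattice. Santocanale and Wehrung [SW1] disproved this, even for the weak orders on symmetric groups. They also showed that these weak orders satisfy a common nontrivial lattice identity [SW2]. Both families consist of lattices of torsion classes.

### New results

Call a lattice *residually congruence uniform* if it embeds in a product of finite congruence uniform lattices.

**Theorem A.** *For every algebra $A$, the lattice $\operatorname{tors}A$ is the inverse limit of a directed system of finite congruence uniform lattices. The projections are surjective and preserve arbitrary meets and joins.*

This property implies the three properties proved in [DIRRT], and it is not implied by them (Proposition 3.5 and Example 3.6). The next two theorems give the converse.

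**Theorem B.** *Let $k$ be any field. A finite lattice embeds in $\operatorname{tors}A$ for some $k$-algebra $A$ if and only if it is congruence uniform.*

Thus Geyer's conjecture becomes true when all algebras are allowed.

**Theorem C.** *Suppose that $k$ is not algebraic over a finite field. There is a single $k$-algebra $\Lambda$, with three simple modules, such that:*

1. *For every family $(A_\lambda)$ of at most $|k|$ algebras over $k$, the product $\prod_\lambda\operatorname{tors}A_\lambda$ is isomorphic to an interval of $\operatorname{tors}\Lambda$.*
2. *A lattice of cardinality at most $|k|$ embeds in $\operatorname{tors}\Lambda$ if and only if it is residually congruence uniform.*

*Consequently, a lattice embeds in the lattice of torsion classes of some algebra over some field if and only if it is residually congruence uniform.*

So Theorem A is optimal among properties inherited by sublattices. It also follows that lattices of torsion classes satisfy no common nontrivial identity (Corollary 5.2).

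For bricks $S$ and $B$, write $S\to_f B$ if there is a semibrick $\mathcal S\ni S$ with $B\in\operatorname{Filt}\mathcal S$ and $B\notin\operatorname{Filt}(\mathcal S\setminus\{S\})$. Write $S\to_{pf}B$ if $\mathcal S$ can be chosen with two elements.

**Theorem D.** *Let $A$ be any algebra.*

1. *A brick of dimension $n$ is forced by fewer than $2^{n^2}$ bricks.*
2. *The forcing order is the reflexive transitive closure of $\to_{pf}$, and also of $\to_f$.*

Part 2 removes the hypothesis of $\tau$-tilting finiteness from [DIRRT, Theorem 4.23].

Enomoto's finiteness theorem is an input to Theorems A and D. The constructions behind Theorems B and C are independent of it.

## 2. Conventions and quoted results

For a torsion class $\mathcal T$, let $\mathcal T^\perp$ be its torsion-free class and $t_{\mathcal T}M$ the torsion submodule of $M$. Meets of torsion classes are intersections, and $(\bigvee\mathcal T_i)^\perp=\bigcap\mathcal T_i^\perp$. The smallest torsion class containing $M$ is denoted $\mathsf T(M)$.

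A *brick* is a module whose endomorphism ring is a division ring. A *semibrick* is a set of pairwise Hom-orthogonal bricks. A subcategory is *wide* if it is closed under kernels, cokernels and extensions. For a semibrick $\mathcal S$, the category $\operatorname{Filt}\mathcal S$ of modules filtered by $\mathcal S$ is wide, and its simple objects are the members of $\mathcal S$ [Ri]. In particular, $S$ is the only brick in $\operatorname{Filt}S$.

If $\mathcal T\not\subseteq\mathcal U$, then $\mathcal T\cap\mathcal U^\perp$ contains a brick. Indeed, this class is nonzero and closed under images, so any nonzero member of minimal length is a brick.

Let $I=[a,b]$ be an interval of a lattice $K$. Day's *doubling* is the set
$$K[I]=(K\setminus I)\sqcup(I\times\{0,1\}),$$
with its projection $\pi:K[I]\to K$. We put $u\le v$ if $\pi u\le\pi v$, except when $u\in I\times\{1\}$ and $v\in I\times\{0\}$. Then $K[I]$ is a lattice and $\pi$ is a homomorphism.

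We use the following known results.

**(F1)** [Da1, Da2; FJN, Chapter II]. A finite lattice is congruence uniform if and only if it arises from the one-element lattice by a sequence of interval doublings. Such lattices are semidistributive, and their sublattices are congruence uniform. Free lattices are residually congruence uniform.

**(F2)** [DIRRT, Theorems 3.3, 3.4, 3.11]. For a cover $\mathcal U\lessdot\mathcal T$ we have $\mathcal T\cap\mathcal U^\perp=\operatorname{Filt}S$ for a unique brick $S$, the *label* of the cover. For any $\mathcal U\subseteq\mathcal T$ and any brick $B\in\mathcal T\cap\mathcal U^\perp$, the class $\mathcal U\vee\mathsf T(B)$ is completely join-irreducible in $[\mathcal U,\mathcal T]$. The cover below it in this interval has label $B$. A congruence that contracts one cover labelled $S$ contracts all of them, and is said to *contract* $S$.

We say that $S$ *forces* $B$ if every lattice congruence contracting $S$ also contracts $B$.

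**(F3)** [AP, Theorems 4.2, 5.2 and Section 6]. If $\mathcal U\subseteq\mathcal T$ and $\mathcal W=\mathcal T\cap\mathcal U^\perp$ is wide, then $\mathcal V\mapsto\mathcal V\cap\mathcal U^\perp$ is a label-preserving isomorphism $[\mathcal U,\mathcal T]\to\operatorname{tors}\mathcal W$. Every wide subcategory arises this way, with $\mathcal T=\mathsf T(\mathcal W)$ and $\mathcal U=\mathcal T\cap{}^\perp\mathcal W$. If $\mathcal T_1\ne\mathcal T_2$ cover $\mathcal U$ with labels $S_1,S_2$, then $\{S_1,S_2\}$ is a two-element semibrick and
$$(\mathcal T_1\vee\mathcal T_2)\cap\mathcal U^\perp=\operatorname{Filt}\{S_1,S_2\}.$$
The dual statement holds for two lower covers.

## 3. Finite quotients: proof of Theorem A

Call $X\subseteq M$ a *torsion submodule* if $\operatorname{Hom}(X,M/X)=0$. Equivalently, $X=t_{\mathcal T}M$ for some $\mathcal T$.

We claim no novelty for the next lemma, which is a form of Enomoto's finiteness theorem. We prove it by Lovász's exterior algebra argument [Lo], in the form we need.

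**Lemma 3.1.** *A module $M$ of dimension $n$ has at most $\binom{2e}{e}$ torsion submodules of dimension $d$, where $e=d(n-d)$.*

*Proof.* Let $X_1,\dots,X_N$ be distinct such submodules. For $i\neq j$ we have $X_i\not\subseteq X_j$. Hence $\operatorname{Hom}_A(X_i,M/X_j)=0$ if and only if $i=j$.

Choose bases, and let $\rho_i$ and $\sigma_i$ be the matrix representations of $A$ on $X_i$ and $M/X_i$. Put $H=\operatorname{Hom}_k(k^d,k^{n-d})$. Define $e$-dimensional subspaces of $H\oplus\operatorname{Hom}_k(A,H)$ by
$$U_i=\{(f,\ a\mapsto f\rho_i(a)):f\in H\},\qquad V_j=\{(f,\ a\mapsto\sigma_j(a)f):f\in H\}.$$
Then $U_i\cap V_j\cong\operatorname{Hom}_A(X_i,M/X_j)$.

Extend scalars to an infinite field $k'$. Choose a linear map to $k'^{\,2e}$ that is injective on each $U_i\oplus V_i$. The top exterior powers of the images of $U_i$ and $V_j$ give vectors $u_i,v_j\in\bigwedge^e k'^{\,2e}$, with $u_i\wedge v_j\ne0$ if and only if $i=j$. So the $u_i$ are linearly independent. ∎

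Call a set $C$ of isomorphism classes of nonzero modules *saturated* if, whenever $M\in C$ and $X$ is a proper nonzero torsion submodule of $M$, both $X$ and $M/X$ lie in $C$. Unions of saturated sets are saturated. For $M\neq0$, let $C(M)$ be the smallest saturated set containing $M$.

**Lemma 3.2.** *If $\dim M=n$, then $|C(M)|\le2^{n^2-1}$.*

*Proof.* Every member is reached from $M$ by repeatedly passing to a proper nonzero torsion submodule, or to the quotient by one. There are at most $2^{n-1}$ possible sequences of dimensions $n=n_0>\dots>n_r\ge1$.

Fix such a sequence and put $e_i=n_{i+1}(n_i-n_{i+1})$. Step $i$ allows at most $2\binom{2e_i}{e_i}\le4^{e_i}$ choices. Since $\sum e_i\le1+\dots+(n-1)$, the total is at most $2^{n-1}\,4^{n(n-1)/2}=2^{n^2-1}$. ∎

**Lemma 3.3.** *Let $C$ be saturated. For torsion classes $\mathcal T$ and $\mathcal U$, the following are equivalent:*

1. *$\mathcal T\cap C=\mathcal U\cap C$;*
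2. *$t_{\mathcal T}M=t_{\mathcal U}M$ for all $M\in C$;*
3. *$\mathcal T^\perp\cap C=\mathcal U^\perp\cap C$.*

*These conditions define a complete congruence on $\operatorname{tors}A$.*

*Proof.* Clearly (2) implies (1) and (3). Let $M\in C$. Each of $t_{\mathcal T}M$ and $M/t_{\mathcal T}M$ is zero or lies in $C$. Under (1) we get $t_{\mathcal T}M\in\mathcal U$, so $t_{\mathcal T}M\subseteq t_{\mathcal U}M$. Under (3) we get $M/t_{\mathcal T}M\in\mathcal U^\perp$, so $t_{\mathcal U}M\subseteq t_{\mathcal T}M$. In both cases symmetry gives (2).

Finally, (1) is compatible with arbitrary meets, and (3) with arbitrary joins. ∎

Write $p_C:\operatorname{tors}A\to K_C$ for the quotient map. We identify $K_C$ with the family of sets $\mathcal T\cap C$, ordered by inclusion. Taking for $C$ all modules of bounded length gives the quotients of [Tr]. We use finite sets $C$ instead.

**Lemma 3.4.** *If $C$ is finite and saturated, then $K_C$ is a finite congruence uniform lattice.*

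*Proof.* We use induction on $|C|$. The lattice $K_\varnothing$ has one element. Otherwise choose $M\in C$ of maximal dimension. Then $C'=C\setminus\{M\}$ is saturated. Put $p=p_{C'}$ and
$$I=\{x\in K_{C'}:\ p(\mathsf T(M))\le x\le p({}^\perp M)\}.$$
This set is an interval or is empty. Each element of $K_{C'}$ has one or two preimages in $K_C$, distinguished by whether they contain $M$. We claim that it has two exactly when it lies in $I$.

Suppose $p\mathcal T=p\mathcal U$, with $M\in\mathcal T$ and $M\notin\mathcal U$. If $t_{\mathcal U}M\ne0$, then the nonzero module $M/t_{\mathcal U}M\in\mathcal U^\perp$ lies in $C'\cap\mathcal T\subseteq\mathcal U$, which is impossible. So $\mathcal U\subseteq{}^\perp M$. Since also $\mathsf T(M)\subseteq\mathcal T$, we get $p\mathcal T\in I$.

Conversely, if $p\mathcal T\in I$, then $\mathcal T\vee\mathsf T(M)$ and $\mathcal T\wedge{}^\perp M$ both map to $p\mathcal T$, and only the first contains $M$. This proves the claim.

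We may therefore identify the sets $K_C$ and $K_{C'}[I]$, where $(x,1)$ is the preimage containing $M$. To compare the orders, suppose $p\mathcal T\le p\mathcal U$. Then $p_C\mathcal T\le p_C\mathcal U$ fails exactly when $M\in\mathcal T$ and $M\notin\mathcal U$. In that case $p(\mathcal T\wedge\mathcal U)=p\mathcal T$ and $p(\mathcal T\vee\mathcal U)=p\mathcal U$, so the claim shows that both $p\mathcal T$ and $p\mathcal U$ lie in $I$.

Thus the inequality fails exactly when $p_C\mathcal T\in I\times\{1\}$ and $p_C\mathcal U\in I\times\{0\}$. So $K_C$ is $K_{C'}$ or an interval doubling of it, and (F1) applies. ∎

**Proof of Theorem A.** The finite saturated sets form a directed system. By Lemma 3.2, every nonzero module belongs to one of them. Hence $\operatorname{tors}A\to\varprojlim K_C$ preserves and reflects order.

Given a compatible family $(x_C)$, put $\mathcal T=\{0\}\cup\bigcup_Cx_C$. Then $\mathcal T\cap C=x_C$ for each $C$. The nonzero terms of any short exact sequence lie in a single finite saturated set, on which $\mathcal T$ agrees with a torsion class. So $\mathcal T$ is closed under quotients and extensions, and the map is surjective. Lemmas 3.3 and 3.4 give the remaining assertions. ∎

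### Comparison with the theorem of [DIRRT]

We use [DIRRT, Propositions 2.6 and 2.27] in the following form. A bialgebraic, completely semidistributive lattice is completely congruence uniform if the following condition and its dual hold:

> For distinct completely join-irreducible elements $j$ and $j'$, some complete congruence with finite quotient contracts exactly one of the covers $j_*\lessdot j$ and $j'_*\lessdot j'$.

**Proposition 3.5.** *A lattice $L$ with the property in Theorem A is bialgebraic, completely semidistributive and completely congruence uniform.*

*Proof.* The complete semidistributive laws can be tested under each projection $p:L\to K$, and they hold in $K$.

For $x\in L$, let $x_p$ be the least element of the fibre of $p$ through $x$. Then $x_p\le y$ if and only if $px\le py$. Since $K$ is finite, $x_p$ is compact. Also $x=\bigvee_px_p$, because both sides have the same projections. With the dual argument, $L$ is bialgebraic.

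Given $j\ne j'$, choose $p$ with $pj\ne pj'$, $pj\ne pj_*$ and $pj'\ne pj'_*$. Then $pj$ and $pj'$ are distinct join-irreducible elements, with lower covers $pj_*$ and $pj'_*$. As $K$ is congruence uniform, one of its congruences contracts exactly one of these covers. Pull it back to $L$. The dual condition follows in the same way. ∎

**Example 3.6.** *There is a bialgebraic, completely semidistributive, completely congruence uniform lattice that embeds in no $\operatorname{tors}A$.*

Let $P$ be the poset on $\{X_i,Y_i:i\in\mathbb N\}$ whose only strict relations are $Y_j<X_i$ for $i\ne j$. Let $D$ be its lattice of down-sets, and let $y=\{Y_i:i\in\mathbb N\}$. Obtain $L$ from $D$ by doubling $y$ into $y_0<y_1$.

The lattice $L$ is complete, and $\pi:L\to D$ preserves all joins and meets. A family with union $y$ has join $y_1$ if it contains $y_1$, and join $y_0$ otherwise. Complementation followed by $X_i\leftrightarrow Y_i$ shows that $L$ is self-dual, so we check only one half of each property.

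* *Algebraicity.* The completely join-irreducible elements are the principal down-sets and $y_1$, and every element is a join of these. Principal down-sets are compact. If $y_1\le\bigvee S$ and $y_1\notin S$, then the union of $S$ contains $X_i$ and $Y_i$ for some $i$. Since $y_1\le{\downarrow}X_i\vee{\downarrow}Y_i$, the element $y_1$ is compact too.
* *Semidistributivity.* Suppose $x\wedge z=w$ for all $z$ in a nonempty set $S$. Applying $\pi$ shows that $x\wedge\bigvee S=w$, unless $w=y_0$ and $x\wedge\bigvee S=y_1$. In that case every $z\in S$ satisfies $z\ge y_0$ and $z\not\ge y_1$. So $S=\{y_0\}$, a contradiction.
* *Congruence uniformity.* For $q\in P$, membership of $q$ defines a complete homomorphism $L\to\{0,1\}$. It contracts the cover below every completely join-irreducible element except ${\downarrow}q$. So the criterion above applies.

For $i\ne j$ we have
$${\downarrow}X_i\wedge{\downarrow}X_j\le y_0<y_1\le{\downarrow}X_i\vee{\downarrow}X_j.$$
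A homomorphism from $L$ to a finite lattice identifies two of the ${\downarrow}X_i$, and therefore identifies $y_0$ with $y_1$. By Theorem A, $L$ embeds in no $\operatorname{tors}A$.

## 4. Realizing doublings: proof of Theorem B

A finite sublattice of $\operatorname{tors}A$ embeds in some finite $K_C$ by Theorem A. It is therefore congruence uniform by (F1). We now prove the converse.

Let $x\mapsto\mathcal T_x$ be a lattice homomorphism $K\to\operatorname{tors}A$, and put $\mathcal F_x=\mathcal T_x^\perp$. Call it *strong* if, whenever $x\not\le y$, there is a module $E\in\mathcal T_x\cap\mathcal F_y$ with $\operatorname{End}E=k$. Strong homomorphisms are embeddings, and the one-element lattice has one. By (F1), it suffices to prove the following.

**Proposition 4.1.** *Let $K$ be a finite lattice with a strong homomorphism to $\operatorname{tors}A$, and let $I=[a,b]$ be an interval. Then $K[I]$ has a strong homomorphism to $\operatorname{tors}(A\times A')$ for some algebra $A'$.*

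### The algebra $A'$

For each $x\not\le b$, choose a module in $\mathcal T_x\cap\mathcal F_b$ with endomorphism ring $k$. List these modules as $N_1,\dots,N_r$. For each $x\not\ge a$, choose such a module in $\mathcal T_a\cap\mathcal F_x$. List these as $Q_1,\dots,Q_s$. Either list may be empty.

Put $n=r+s+2$. To each vertex $v\in\mathbb Z/n$ attach an algebra $A_v$, an $A_v$-module $E_v$, and torsion pairs $(\mathcal T^v_x,\mathcal F^v_x)$ for $x\in K$:

| $v$ | type | $A_v$ | $E_v$ | $\mathcal T_x^v$ |
|---|---|---|---|---|
| $i$, for $1\le i\le r$ | forward | $A$ | $N_i$ | $\mathcal T_x$ |
| $r+1$ | forward | $k$ | $k$ | $0$ |
| $r+1+j$, for $1\le j\le s$ | backward | $A$ | $Q_j$ | $\mathcal T_x$ |
| $n$ | backward | $k$ | $k$ | $\operatorname{mod}k$ |

Each map $x\mapsto\mathcal T_x^v$ is a lattice homomorphism, and $\operatorname{End}E_v=k$. The choices give two further properties.

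* **(a)** If $x\in I$, then $E_v\in\mathcal F_x^v$ for all forward $v$, and $E_v\in\mathcal T_x^v$ for all backward $v$.
* **(b)** If $x\notin I$, then $E_v\in\mathcal T^v_x$ for some forward $v$, or $E_v\in\mathcal F_x^v$ for some backward $v$.

For each forward $v$ draw an arrow $v-1\to v$, and for each backward $v$ draw an arrow $v\to v-1$. The resulting quiver consists of two paths from $n$ to $r+1$, so it has no oriented cycles.

To an arrow $u\to w$ attach the $(A_w,A_u)$-bimodule $E_w\otimes_kDE_u$, where $D=\operatorname{Hom}_k(-,k)$. Let $A'$ be the tensor algebra over $\prod_vA_v$ of the sum of these bimodules. It is finite-dimensional.

Define functors on $\operatorname{mod}A_v$ by
$$G_v=DE_v\otimes_{A_v}-\ \cong D\operatorname{Hom}_{A_v}(-,E_v),\qquad H_v=\operatorname{Hom}_{A_v}(E_v,-).$$
By tensor–Hom adjunction, an $A'$-module $M$ is a family of $A_v$-modules $M_v$ together with arbitrary $A_v$-linear maps
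$$\varphi_v:E_v\otimes_kG_{v-1}M_{v-1}\to M_v\quad(v\text{ forward}),$$
$$\psi_v:M_v\to E_v\otimes_kH_{v-1}M_{v-1}\quad(v\text{ backward}).$$

For $x\in K$ define two classes of $A'$-modules:
$$\mathcal P_x=\{M:\ \operatorname{coker}\varphi_v\in\mathcal T_x^v\text{ for forward }v,\ \ M_v\in\mathcal T_x^v\text{ for backward }v\},$$
$$\mathcal R_x=\{M:\ M_v\in\mathcal F_x^v\text{ for forward }v,\ \ \ker\psi_v\in\mathcal F_x^v\text{ for backward }v\}.$$
The functor $M\mapsto\operatorname{coker}\varphi_v$ is right exact, $M\mapsto\ker\psi_v$ is left exact, and $M\mapsto M_v$ is exact. Hence $\mathcal P_x$ is a torsion class and $\mathcal R_x$ is a torsion-free class. The definitions give
$$\mathcal P_{x\wedge y}=\mathcal P_x\cap\mathcal P_y,\qquad\mathcal R_{x\vee y}=\mathcal R_x\cap\mathcal R_y.\tag{1}$$

**Lemma 4.2.** *Every $A'$-module $M$ has a submodule $X\in\mathcal P_x$ with $M/X\in\mathcal R_x$. Consequently ${}^\perp\mathcal R_x\subseteq\mathcal P_x$ and $\mathcal P_x^\perp\subseteq\mathcal R_x$.*

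*Proof.* Let $t_v$ be the torsion functor of $\mathcal T_x^v$. For a submodule $Y\subseteq M_{v-1}$, define a submodule $\Phi_v(Y)\subseteq M_v$ as follows.

* If $v$ is forward, let $Y^+$ be the image of $E_v\otimes G_{v-1}Y$ in $M_v$. Define $\Phi_v(Y)$ by $\Phi_v(Y)/Y^+=t_v(M_v/Y^+)$.
* If $v$ is backward, let $Y^-=\psi_v^{-1}(E_v\otimes H_{v-1}Y)$. Put $\Phi_v(Y)=t_v(Y^-)$.

These maps preserve inclusions. Iterating $\Phi_n\circ\dots\circ\Phi_1$ on the zero submodule of $M_0=M_n$ gives an increasing sequence, which reaches a fixed point. So there are submodules $X_v\subseteq M_v$ with $X_v=\Phi_v(X_{v-1})$ for all $v\in\mathbb Z/n$.

We have $X_{v-1}^+\subseteq X_v$ for forward $v$, and $X_v\subseteq X_{v-1}^-$ for backward $v$. Hence $X=(X_v)$ is an $A'$-submodule.

For forward $v$, the cokernel of $\varphi_v$ on $X$ is $X_v/X_{v-1}^+\in\mathcal T_x^v$, and $M_v/X_v\in\mathcal F_x^v$. For backward $v$ we have $X_v\in\mathcal T_x^v$. By left exactness of $H_{v-1}$, the kernel of $\psi_v$ on $M/X$ is $X_{v-1}^-/X_v\in\mathcal F_x^v$. Thus $X\in\mathcal P_x$ and $M/X\in\mathcal R_x$. ∎

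Let $\mathcal Z$ be the class of $A'$-modules for which all $\varphi_v$ and $\psi_v$ are isomorphisms. This class does not depend on $x$.

**Lemma 4.3.** *We have $\mathcal P_x\cap\mathcal R_x=0$ for $x\notin I$, and $\mathcal P_x\cap\mathcal R_x=\mathcal Z$ for $x\in I$. Moreover, $\mathcal Z$ contains a module $B$ with $\operatorname{End}B=k$.*

*Proof.* Let $M\in\mathcal P_x\cap\mathcal R_x$. If $M_{v-1}=0$, then $M_v\in\mathcal T_x^v\cap\mathcal F_x^v=0$, whichever type $v$ has. So $M=0$ as soon as one $M_v$ vanishes.

*Case $x\notin I$.* Take $v$ as in (b). If $v$ is forward, the image and cokernel of $\varphi_v$ lie in $\mathcal T_x^v$, and hence so does $M_v$. If $v$ is backward, the image and kernel of $\psi_v$ lie in $\mathcal F_x^v$, and hence so does $M_v$. In both cases $M_v\in\mathcal T_x^v\cap\mathcal F_x^v=0$, so $M=0$.

*Case $x\in I$.* Put $d_v=\dim G_vM_v$ for forward $v$, and $d_v=\dim H_vM_v$ for backward $v$. The type changes only after the vertices $r+1$ and $n$, where $G_v$ and $H_v$ are both the identity. So the structure maps have the form
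$$\varphi_v:E_v^{d_{v-1}}\to M_v,\qquad\psi_v:M_v\to E_v^{d_{v-1}}.$$
By (a), $\operatorname{Hom}(\operatorname{coker}\varphi_v,E_v)=0$ for forward $v$, and $\operatorname{Hom}(E_v,\ker\psi_v)=0$ for backward $v$. Therefore the maps
$$\operatorname{Hom}(M_v,E_v)\to\operatorname{Hom}(E_v^{d_{v-1}},E_v)\quad(v\text{ forward}),$$
$$\operatorname{Hom}(E_v,M_v)\to\operatorname{Hom}(E_v,E_v^{d_{v-1}})\quad(v\text{ backward})$$
are injective. Since $\operatorname{End}E_v=k$, we get $d_v\le d_{v-1}$ for every $v\in\mathbb Z/n$. So all $d_v$ are equal, and these maps are bijective.

It follows that each $\varphi_v$ is a split monomorphism. Its cokernel lies in $\mathcal T_x^v$ and is a summand of $M_v\in\mathcal F_x^v$, so it is zero. Likewise each $\psi_v$ is a split epimorphism. Its kernel lies in $\mathcal F_x^v$ and is a summand of $M_v\in\mathcal T_x^v$, so it is zero. Thus $M\in\mathcal Z$.

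Conversely, if $M\in\mathcal Z$, then each $M_v$ is a sum of copies of $E_v$. By (a), $M\in\mathcal P_x\cap\mathcal R_x$.

Finally, $G_vE_v\cong k\cong H_vE_v$. So we can define $B\in\mathcal Z$ by $B_v=E_v$, with identity structure maps. An endomorphism of $B$ is a scalar at each vertex, and the scalars at adjacent vertices agree. ∎

**Proof of Proposition 4.1.** The image of a map from a module in $\mathcal P_x$ to a module in $\mathcal R_x$ lies in $\mathcal P_x\cap\mathcal R_x$. Together with Lemma 4.2, this gives
$${}^\perp\mathcal R_x=\mathcal P_x\cap{}^\perp(\mathcal P_x\cap\mathcal R_x),\qquad\mathcal P_x^\perp=\mathcal R_x\cap(\mathcal P_x\cap\mathcal R_x)^\perp.\tag{2}$$
In particular, $(\mathcal P_x,\mathcal R_x)$ is a torsion pair for $x\notin I$. Define $g:K[I]\to\operatorname{tors}A'$ by
$$g(x)=\mathcal P_x\quad(x\notin I),\qquad g(x,0)={}^\perp\mathcal R_x,\quad g(x,1)=\mathcal P_x\quad(x\in I).$$

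For $u\in K[I]$ and $x=\pi u$, we claim that
$$g(u)=\begin{cases}\mathcal P_x\cap{}^\perp\mathcal Z&\text{if }u\le(b,0),\\ \mathcal P_x&\text{otherwise,}\end{cases}\qquad g(u)^\perp=\begin{cases}\mathcal R_x\cap\mathcal Z^\perp&\text{if }u\ge(a,1),\\ \mathcal R_x&\text{otherwise.}\end{cases}\tag{3}$$
For $x\in I$ this follows from (2) and Lemma 4.3. Now let $x\notin I$. If $x\le b$, then $\mathcal Z\subseteq\mathcal R_b\subseteq\mathcal R_x$, so $\mathcal P_x\subseteq{}^\perp\mathcal Z$. If $x\ge a$, then $\mathcal Z\subseteq\mathcal P_a\subseteq\mathcal P_x$, so $\mathcal R_x\subseteq\mathcal Z^\perp$. This proves (3).

We show that $g$ preserves meets. Let $w=u\wedge u'$ and $z=\pi w$. If $u$ or $u'$ is at most $(b,0)$, then so is $w$, and (1) and (3) give
$$g(u)\cap g(u')=\mathcal P_z\cap{}^\perp\mathcal Z=g(w).$$
Otherwise $g(u)\cap g(u')=\mathcal P_z$. This equals $g(w)$ if $z\notin I$. If $z\in I$, then $(z,1)\le u,u'$, because neither $u$ nor $u'$ lies in $I\times\{0\}$. So $w=(z,1)$, and again $g(w)=\mathcal P_z$.

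The dual argument, using the second halves of (1) and (3), gives $g(u\vee u')^\perp=g(u)^\perp\cap g(u')^\perp$. So $g$ preserves joins.

Thus $u\mapsto(\mathcal T_{\pi u},g(u))$ is a homomorphism to $\operatorname{tors}A\times\operatorname{tors}A'=\operatorname{tors}(A\times A')$. To see that it is strong, let $u\not\le u'$. If $\pi u\not\le\pi u'$, the hypothesis provides a suitable $A$-module. Otherwise $u=(x,1)$ and $u'=(y,0)$ with $x,y\in I$, and then $B\in\mathcal P_x\cap\mathcal R_y=g(u)\cap g(u')^\perp$.

This proves Proposition 4.1 and Theorem B. ∎

## 5. A universal algebra: proof of Theorem C

We first record a form of the reduction theorem of Eisele, Janssens and Raedschelders [EJR], as extended in [DIRRT, Section 5].

**Lemma 5.1.** *Let $\mathcal W$ be an abelian length category. Suppose we are given a family of natural endomorphisms of its identity functor, each nilpotent on every object. Let $\mathcal W_0$ consist of the objects on which they all vanish. Then $\mathcal T\mapsto\mathcal T\cap\mathcal W_0$ is an isomorphism $\operatorname{tors}\mathcal W\to\operatorname{tors}\mathcal W_0$.*

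*Proof.* The subcategory $\mathcal W_0$ is closed under finite sums, subobjects and quotients, and it contains all bricks. If $\mathcal T\not\subseteq\mathcal U$, then a brick in $\mathcal T\cap\mathcal U^\perp$ shows that $\mathcal T\cap\mathcal W_0\not\subseteq\mathcal U$. So the map preserves and reflects order.

If $(\mathcal T_0,\mathcal F_0)$ is a torsion pair in $\mathcal W_0$, then $\mathcal T_0={}^\perp\mathcal F_0\cap\mathcal W_0$, with the orthogonal taken in $\mathcal W$. So the map is surjective. ∎

Now assume that $k$ is not algebraic over a finite field. Then $k$ contains $\mathbb Q$ or $\mathbb F_p(X)$, so $k^\times$ has infinite rank. Fix $\omega\in k^\times$ of infinite order. The group $k^\times/\langle\omega\rangle$ is infinite and has cardinality $|k|$.

### Step 1: a finitely presented algebra $R$

Let $R$ be the (infinite-dimensional) $k$-algebra with generators
$$h_1,\ h_2,\ s,\ t,\ y,\ a,\ b,\ c,\ e_1,\dots,e_6$$
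and the following relations:

* $h_1s=\omega sh_1$, and $h_1$ commutes with every generator other than $s$;
* $h_2t=\omega th_2$, and $h_2$ commutes with every generator other than $t$;
* $s$ commutes with $t$ and $y$, and $t$ commutes with $a$, $b$ and $c$;
* $e_l^2=e_l$ and $e_l\rho_l=0$ for $1\le l\le6$, where
$$(\rho_1,\dots,\rho_6)=(a-y,\ b-y,\ c-y,\ a-bc,\ a-b-c,\ a-1).$$

Write $\operatorname{fd}R$ for the category of finite-dimensional $R$-modules. We will encode a presentation of any given algebra on a grid. The rows carry its generators, the columns carry its equations, and the idempotents $e_l$ select which relations hold in each cell.

### Step 2: encoding one algebra

Let $A$ be a $k$-algebra with basis $u_1=1,u_2,\dots,u_d$ and structure constants $\zeta_{\alpha\beta}^\gamma$. Let $A_0$ be the ring with generators $u_\alpha$ and $z_{\alpha\beta}^\gamma$, subject to the $z_{\alpha\beta}^\gamma$ commuting with all generators and to
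$$u_1=1,\qquad u_\alpha u_\beta=\sum_\gamma z_{\alpha\beta}^\gamma u_\gamma.$$
Then $A$ is the quotient of $k\otimes_{\mathbb Z}A_0$ by the central elements $z_{\alpha\beta}^\gamma-\zeta_{\alpha\beta}^\gamma$.

Introduce a new generator for each subexpression of these relations, and write an equality of two generators using multiplication by $u_1$. This gives a presentation of $A_0$ with generators $y_1,\dots,y_m$ and $n$ equations, where the $i$-th equation has one of the three forms
$$y_{p_i}=y_{q_i}y_{r_i},\qquad y_{p_i}=y_{q_i}+y_{r_i},\qquad y_{p_i}=1.$$
In the third case put $q_i=r_i=p_i$.

Fix $\lambda\in k^\times$ and put $\Gamma=\{1,\dots,n\}\times\{1,\dots,m\}$. For $M\in\operatorname{fd}R$, let $M_{ij}$ be the simultaneous generalized eigenspace of $(h_1,h_2)$ for the eigenvalues $(\lambda\omega^i,\omega^j)$. Then $sM_{ij}\subseteq M_{i+1,j}$ and $tM_{ij}\subseteq M_{i,j+1}$, and the other generators preserve $M_{ij}$. Consider the following conditions on $M$.

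1. $M=\bigoplus_{(i,j)\in\Gamma}M_{ij}$.
2. The maps $s:M_{ij}\to M_{i+1,j}$ and $t:M_{ij}\to M_{i,j+1}$ are bijective whenever both cells lie in $\Gamma$.
3. Each $e_l$ acts on $M_{ij}$ as $1$ in the following cases, and as $0$ otherwise:
   * $e_1$, $e_2$, $e_3$ when $j=p_i$, $j=q_i$, $j=r_i$, respectively;
   * $e_4$, $e_5$, $e_6$ when the $i$-th equation has the first, second or third form, respectively.

Condition 1 defines a Serre subcategory, on which the functors $M\mapsto M_{ij}$ are exact. Conditions 2 and 3 say that certain natural transformations between these functors are invertible, namely $s$, $t$, $e_l$ or $1-e_l$. By the five lemma, the three conditions define a wide subcategory $\mathcal V$ of $\operatorname{fd}R$.

*Claim.* The category $\mathcal V$ is equivalent to the category of finite-dimensional $k\otimes A_0$-modules $V$ equipped with two commuting nilpotent endomorphisms $\nu_1,\nu_2$.

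Given $M\in\mathcal V$, identify all $M_{ij}$ with $V=M_{11}$ using the commuting maps $s$ and $t$. By the commutation relations, $y$ acts on $M_{ij}$ by an operator $Y_j$ independent of $i$. Likewise $a,b,c$ act by operators $a_i,b_i,c_i$ independent of $j$.

The relations $e_l\rho_l=0$ for $l\le3$ say exactly that
$$a_i=Y_{p_i},\qquad b_i=Y_{q_i},\qquad c_i=Y_{r_i}.$$
The relations for $l\ge4$ then say exactly that the $Y_j$ satisfy the equations defining $A_0$.

The relations involving $h_1$ and $h_2$ say that these act on $M_{ij}$ as $\lambda\omega^i(1+\nu_1)$ and $\omega^j(1+\nu_2)$. Here $\nu_1,\nu_2$ are independent of $(i,j)$ and commute with each other and with all $Y_j$. They are nilpotent by the definition of $M_{ij}$.

Conversely, given $(V,\nu_1,\nu_2)$, these formulas and condition 3 define an $R$-module structure on $V^{\Gamma}$. Here $s$ and $t$ are the shifts, taken to be zero when they leave $\Gamma$. The two constructions are functorial and mutually inverse, which proves the claim.

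Let $\mathcal W(A,\lambda)$ be the Serre subcategory of $\mathcal V$ on which all $z_{\alpha\beta}^\gamma-\zeta_{\alpha\beta}^\gamma$ act nilpotently. It is wide in $\operatorname{fd}R$. Apply Lemma 5.1 to these central elements together with $\nu_1,\nu_2$. The subcategory where they vanish is $\operatorname{mod}A$, so
$$\operatorname{tors}\mathcal W(A,\lambda)\cong\operatorname{tors}A.$$

### Step 3: encoding a family

Index the given family $(A_\lambda)$ by elements $\lambda\in k^\times$ lying in distinct cosets of $\langle\omega\rangle$.

Consider the Serre subcategory of $\operatorname{fd}R$ on which all eigenvalues of $h_1$ lie in $k^\times$. In such a module, the sum of the generalized eigenspaces for eigenvalues in one coset is a submodule. There are no nonzero maps between modules belonging to different cosets. So this category is a direct sum of subcategories indexed by the cosets.

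It follows that $\mathcal W=\bigoplus_\lambda\mathcal W(A_\lambda,\lambda)$ is wide in $\operatorname{fd}R$, and that
$$\operatorname{tors}\mathcal W\cong\prod_\lambda\operatorname{tors}A_\lambda.$$

### Step 4: passing to a finite-dimensional algebra

This step is the standard homogenization; compare [NRS]. After adding a generator for $bc$, the algebra $R$ has generators $g_1,\dots,g_N$ and finitely many relations of the form $\sum_{i,j=0}^N\gamma_{ij}g_ig_j=0$, where $g_0=1$.

Let $\Lambda$ be given by the quiver with three vertices and arrows
$$x_0,\dots,x_N:1\to2,\qquad x'_0,\dots,x'_N:2\to3.$$
Impose the relations $x'_ix_0=x'_0x_i$ for all $i$, and $\sum\gamma_{ij}x'_ix_j=0$ for each relation of $R$. This algebra is finite-dimensional and does not depend on the family $(A_\lambda)$.

The representations in which $x_0$ and $x_0'$ are invertible form a wide subcategory of $\operatorname{mod}\Lambda$. Identifying the three vector spaces by these two maps shows that it is equivalent to $\operatorname{fd}R$. Hence $\mathcal W$ is equivalent to a wide subcategory of $\operatorname{mod}\Lambda$, and (F3) proves part 1 of Theorem C.

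For part 2, necessity follows from Theorem A. Conversely, let $L$ be residually congruence uniform with $|L|\le|k|$. Choosing one separating factor for each pair of distinct elements embeds $L$ in a product of at most $|k|$ finite congruence uniform lattices. Now apply Theorem B and part 1.

The last assertion of Theorem C follows from Theorem A and from part 2 for a sufficiently large field. ∎

### Free sublattices

Recall that $A$ is *strictly wild* if, for every $d$, there is a fully faithful exact functor $\operatorname{fd}k\langle x_1,\dots,x_d\rangle\to\operatorname{mod}A$. The Kronecker algebra with three arrows is an example.

**Corollary 5.2.** *If $A$ is strictly wild over any field, then $\operatorname{tors}A$ contains the free lattice on countably many generators. In particular, it satisfies no nontrivial lattice identity.*

*Proof.* By (F1) and Theorem B, this free lattice embeds in $\operatorname{tors}\mathcal A$, where $\mathcal A=\bigoplus_{i\ge1}\operatorname{mod}A_i$ for suitable algebras $A_i$.

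Choose a list of $n_i$ generators of $A_i$, with $n_1<n_2<\cdots$. Send an $A_i$-module $V$ to $V^{n_i}$ with three operators: the upward shift, the downward shift, and the block diagonal matrix of the generators. The two shifts generate the matrix algebra $M_{n_i}(k)$, and the $n_i$ are distinct. So this defines a fully faithful exact functor $\mathcal A\to\operatorname{fd}k\langle x_1,x_2,x_3\rangle$. We may therefore regard $\mathcal A$ as a full exact abelian subcategory of $\operatorname{mod}A$.

The simple objects of $\mathcal A$ form a semibrick $\mathcal S$. Put $\mathcal W=\operatorname{Filt}\mathcal S$, which contains $\mathcal A$. Suppose $X\subseteq M$ with $X\in\mathcal W$ and $M\in\mathcal A$. Factoring out one member of $\mathcal S$ at a time shows that $M/X\in\mathcal A$, and hence $X\in\mathcal A$.

Thus torsion pairs of $\mathcal W$ restrict to torsion pairs of $\mathcal A$, and restriction $\operatorname{tors}\mathcal W\to\operatorname{tors}\mathcal A$ is a lattice homomorphism. It is surjective, as in Lemma 5.1. Any lifts of the free generators then generate a free sublattice of $\operatorname{tors}\mathcal W$, which is an interval of $\operatorname{tors}A$ by (F3). ∎

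## 6. The forcing order: proof of Theorem D

Fix a brick $B$, and put $C=C(B)$, $K=K_C$ and $p=p_C$. The map $p$ does not contract $B$, because $B\in C$.

### Part 1

Suppose $S$ forces $B$. Then $p$ does not contract $S$. So for a cover $\mathcal U\lessdot\mathcal T$ labelled $S$, there is $M\in C\cap\mathcal T$ with $M\notin\mathcal U$. The module $M/t_{\mathcal U}M$ then lies in $C\cap\operatorname{Filt}S$.

A nonzero module $N$ lies in $\operatorname{Filt}S$ for at most one brick $S$. Indeed, $S$ is both a quotient and a submodule of $N$, so it is the image of an endomorphism of $N$. If also $N\in\operatorname{Filt}S'$, then $S\in\operatorname{Filt}S'$, and so $S\cong S'$.

Hence at most $|C|$ bricks force $B$, and Lemma 3.2 gives the bound.

### Part 2

**If $S\to_fB$, then $S$ forces $B$.** Let $\mathcal S$ be a semibrick witnessing $S\to_fB$. By (F3), identify $\operatorname{tors}(\operatorname{Filt}\mathcal S)$ with an interval $[\mathcal U,\mathcal T]$. Let $\mathcal U_1$ and $\mathcal V$ correspond to $\operatorname{Filt}S$ and $\operatorname{Filt}(\mathcal S\setminus\{S\})$. Then $\mathcal U\lessdot\mathcal U_1$ has label $S$. Also $\mathcal U_1\vee\mathcal V=\mathcal T$ and $B\notin\mathcal V$.

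A congruence contracting $S$ therefore identifies $\mathcal V$ with $\mathcal T$. Hence it identifies $\mathcal J=\mathcal U\vee\mathsf T(B)$ with the strictly smaller element $\mathcal J\wedge\mathcal V$ of $[\mathcal U,\mathcal T]$. By (F2), it contracts $B$.

**If $S$ forces $B$, then $B$ is reached from $S$ by steps $\to_{pf}$.** Let $E$ be the set of bricks reachable from $S$ in zero or more such steps. We construct a congruence of the finite lattice $K$ that contracts exactly the covers with labels in $E$. The argument follows the local-to-global pattern known for polygonal lattices [Re, Section 9-6], with (F3) in place of polygons.

*Labels in $K$.* For $x\in K$, let $x^\uparrow$ and $x_\downarrow$ be the largest and smallest elements of $p^{-1}(x)$. If $x\lessdot y$, then
$$x^\uparrow\lessdot x^\uparrow\vee y_\downarrow\qquad\text{and}\qquad x^\uparrow\wedge y_\downarrow\lessdot y_\downarrow\tag{4}$$
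are covers lying over $x\lessdot y$. Indeed, an element of either interval maps to $x$ or to $y$, and must then be the corresponding endpoint.

Any cover $\mathcal U\lessdot\mathcal T$ over $x\lessdot y$ satisfies $y_\downarrow\cap(x^\uparrow)^\perp\subseteq\mathcal T\cap\mathcal U^\perp$, and the left side contains a brick. So all these covers have the same label, which we call the label of $x\lessdot y$.

*Local step.* Let $y\ne z$ cover $x$, with labels $S_1\in E$ and $S_2$ respectively. We claim that every cover in $[z,y\vee z]$ has its label in $E$.

By (4), there are covers $x^\uparrow\lessdot\mathcal T_1$ and $x^\uparrow\lessdot\mathcal T_2$ over the two given covers. The map $p$ restricts to a complete surjection $[\mathcal T_2,\mathcal T_1\vee\mathcal T_2]\to[z,y\vee z]$. The argument for (4) lifts every cover in the target to a cover in the source.

The label of such a cover lies in $(\mathcal T_1\vee\mathcal T_2)\cap\mathcal T_2^\perp$. By (F3), it is a brick of $\operatorname{Filt}\{S_1,S_2\}$. It differs from $S_2$ because $S_2\in\mathcal T_2$. So it lies in $E$, as claimed. The dual statement has the dual proof.

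*Global step.* Write $x\preceq y$ if there is a chain of covers from $x$ up to $y$, possibly of length zero, with all labels in $E$. We claim that
$$x\preceq y\quad\Longrightarrow\quad x\vee z\preceq y\vee z\ \text{ for all }z\in K.$$
It suffices to treat a single cover $x\lessdot y$ with label in $E$. We use downward induction on $x$, which is possible because $K$ is finite.

Replacing $z$ by $x\vee z$, we may assume $z\ge x$. The case $z=x$ is trivial. Otherwise choose $x\lessdot z_1\le z$. If $z_1=y$, then $x\vee z=y\vee z$. If $z_1\ne y$, the local step gives a chain
$$z_1=w_0\lessdot w_1\lessdot\dots\lessdot w_r=y\vee z_1$$
with labels in $E$. Each $w_i$ is strictly above $x$, so by induction $w_i\vee z\preceq w_{i+1}\vee z$. Concatenating gives $z\preceq y\vee z$, which proves the claim. Dually, $x\preceq y$ implies $x\wedge z\preceq y\wedge z$.

Thus $\preceq$ is a reflexive and transitive relation, contained in $\le$, and compatible with meets and joins. For any such relation, the Grätzer–Schmidt lemma [Gr, Section I.3] says that
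$$x\sim y\iff x\wedge y\preceq x\vee y$$
defines a congruence. This congruence contracts exactly the covers of $K$ with labels in $E$.

Pull $\sim$ back to $\operatorname{tors}A$. A cover labelled $S$ maps under $p$ either to a point or to a cover labelled $S\in E$. So the pulled-back congruence contracts $S$, and therefore it contracts $B$. A cover labelled $B$ maps to a cover of $K$ labelled $B$. Hence $B\in E$.

Since $\to_{pf}$ implies $\to_f$, Theorem D follows. ∎
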